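\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Eu}{\operatorname{Eu}}

\title[Equivariant irrationality of symmetric Verra fourfolds]
{A short proof of equivariant irrationality for symmetric Verra fourfolds}
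\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Fay's theorem that the factor-swap involution of a
$\ZZ/2$-Hodge-general, and hence of a very general, symmetric Verra fourfold is
not birationally conjugate to a regular involution of $\PP^4$. Twisting by a
curve with a free involution removes the need for an equivariant theory of
atoms, and the only enumerative input is a count of lines.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{theory of atoms} of Katzarkov--Kontsevich--Pantev--Yu~\cite{KKPY}
obstructs rationality by tracking how Hodge classes are distributed among the
eigenspaces of a quantum multiplication operator. Iritani's
theorem~\cite{Iri23,Iri26} controls this distribution under blowups. The method
has proved the irrationality of very general cubic~\cite{KKPY,Gue26a},
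Gushel--Mukai~\cite{BMP} and Verra~\cite{Gue26b} fourfolds.

A \emph{Verra fourfold} is a smooth double cover
\[
  X=\{w^2=f(x,y)\}\longrightarrow\PP^2\times\PP^2,
\]
where $f$ has bidegree $(2,2)$. It is \emph{symmetric} if $f(x,y)=f(y,x)$, and it
then carries the involution $\epsilon(x,y,w)=(y,x,w)$. A symmetric $X$ is
\emph{$\ZZ/2$-Hodge-general} if all its $\epsilon$-invariant rational Hodge
classes are pulled back from $\PP^2\times\PP^2$.

\begin{definition}[$\ZZ/2$-rationality]
A smooth projective $n$-fold with an involution is \emph{$\ZZ/2$-rational} if
some birational map to $\PP^n$ conjugates this involution to a regular one. If no
such map exists, it is \emph{$\ZZ/2$-irrational}.
\end{definition}

The following result is due to Fay~\cite[Theorem~6.4]{Fay}.

\begin{mainthm}
Every $\ZZ/2$-Hodge-general symmetric Verra fourfold $(X,\epsilon)$ is
$\ZZ/2$-irrational. In particular, this holds for a very general symmetric Verra
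fourfold.
\end{mainthm}

\begin{remark}
As in~\cite{Fay}, the proof excludes more targets than $\PP^4$. It applies to
every smooth projective fourfold with a regular involution and $h^{3,1}=0$.
\end{remark}

Fay's proof, also presented in~\cite[Section~6.3]{CKK26}, uses the equivariant
atoms of Cavenaghi--Katzarkov--Kontsevich~\cite{CKK25}. It checks that the
Fourier transforms in Iritani's proof are equivariant, allowing disconnected
centres, and then adapts Gu\'er\'e's non-archimedean evaluation
maps~\cite{Gue26a} to the group action.

Our main point is that none of this is needed. If a finite group $G$ acts on $Y$
and acts freely on a curve $C$, we pass to the smooth projective variety
\[
  Y_C=(Y\times C)/G .
\]
Equivariant blowups of $Y$ become ordinary blowups of $Y_C$ along connected
centres, so Iritani's theorem applies as it stands. We express the obstruction
through two characteristic polynomials, in a form preserved by ring
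homomorphisms, and this replaces the evaluation maps.

The two computations in~\cite{Fay} can also be dropped. Instead of recovering the
quantum multiplication matrix from the quantum period, we use one cubic relation
given by lines. Instead of proving dominance of the period map with a computer
calculation, we differentiate one differential form. In the end,
$\ZZ/2$-rationality would force a triple root on a polynomial of degree six that
has five distinct roots.

The deep inputs, here as in~\cite{Fay}, are weak factorization and Iritani's
theorem with its compatibility with Hodge structures. The underlying obstruction,
that a surface with $p_g>0$ brings three Hodge classes with it, comes
from~\cite{KKPY}; our Theorem~\ref{thm:obstruction} is a variant
of~\cite[Theorem~5.6]{Fay}. Twisting by torsors is a standard device in
equivariant geometry~\cite{DR}, although we know of no earlier use of it for
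atoms. Atoms of fivefolds appear in~\cite[Chapter~5]{CKK26}, and formal atoms
in~\cite{CHL}. The quantum products in Lemma~\ref{lem:cubic} were computed by
Benedetti--Gu\'er\'e--Manivel--Perrin~\cite[Section~3.1]{BGMP}; we include a short
derivation.

\section{Spectral Hodge invariants}
\label{sec:invariants}

Let $W$ be a smooth connected complex projective variety. Write
$\Hdg(W)\subset H^*(W,\CC)$ for the complex span of the rational Hodge classes,
and put
\[
  H^{(3)}(W)=\bigoplus_{p-q=3}H^{p,q}(W).
\]
Choose a homogeneous basis $\alpha_0=1,\alpha_1,\dots,\alpha_m$ of $\Hdg(W)$, and
let $\tau=\sum t^i\alpha_i$ be the formal \emph{Hodge parameter}. With
$\star_\tau$ denoting the big quantum product, set
\[
  \Eu_\tau=c_1(W)+\sum_i\Bigl(1-\frac{\deg\alpha_i}{2}\Bigr)t^i\alpha_i,
  \qquad
  \kappa_W=\Eu_\tau\star_\tau(-).
\]
The matrix entries of $\kappa_W$ lie in $\CC\llbracket Q,t\rrbracket$, where $Q$
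is the Novikov variable. Completions are graded, as in~\cite{Iri23}. We take
curve classes modulo torsion, so that this ring is a domain. Let $R_W$ be the
subalgebra generated by the entries of $\kappa_W$. The unit, divisor and
dimension axioms give two standard facts:
\begin{enumerate}[label=(\alph*)]
\item\label{it:unit} the operator $\kappa_W-t^0$ does not involve $t^0$;
\item\label{it:poly} in each element of $R_W$, the coefficient of $Q^d$ is
$e^{\tau\cdot d}$ times a polynomial in~$t$.
\end{enumerate}
Because virtual classes are algebraic, $\kappa_W$ preserves $\Hdg(W)$ and
$H^{(3)}(W)$; see~\cite[Lemma~7]{Iri26}. We therefore have monic polynomials in
$R_W[\lambda]$,
\[
  a_W=\det\bigl(\lambda-\kappa_W\mid\Hdg(W)\bigr),
  \qquad
  b_W=\det\bigl(\lambda-\kappa_W\mid H^{(3)}(W)\bigr).
\]

\begin{definition}[Thickness]
A pair $(a,b)$ of monic polynomials over a domain containing $\CC$ is
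\emph{thick} if every root of $b$ is a root of $a$ of multiplicity at least six.
Roots are taken in an algebraic closure of the fraction field. We call $W$
\emph{thick} if $(a_W,b_W)$ is thick.
\end{definition}

In particular, $W$ is thick whenever $H^{(3)}(W)=0$.

\begin{lemma}[Specialization]
\label{lem:specialization}
A homomorphism of domains over $\CC$ sends thick pairs to thick pairs. If it is
injective, then a pair is thick if and only if its image is.
\end{lemma}

\begin{proof}
Thickness says that $b$ divides $(\partial_\lambda^k a)^{\deg b}$ for
$0\le k\le5$. Taking the remainder modulo a monic polynomial commutes with ring
homomorphisms.
\end{proof}

For a Fano variety, the quantum product at $\tau=0$ is polynomial in $Q$. We
write $\star$, without a subscript, for its value at $Q=1$.

\section{Symmetric Verra fourfolds}
\label{sec:verra}

Let $X$ be a symmetric Verra fourfold, and let $H_1,H_2$ be the pullbacks of the
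two hyperplane classes. Then $X$ is Fano, and
\[
  c_1(X)=2(H_1+H_2),\qquad \int_X H_1^2H_2^2=2,\qquad h^{3,1}(X)=1;
\]
see~\cite[Section~2.1]{BGMP} for the Hodge numbers. The covering involution
$w\mapsto-w$ splits the cohomology into orthogonal even and odd parts,
\[
  H^*(X,\QQ)=A\oplus V,\qquad A=\QQ[H_1,H_2]/(H_1^3,H_2^3).
\]
This involution fixes the ramification divisor $\{w=0\}$ pointwise. The Gysin
sequence therefore identifies $V$ with the $(-1)$-eigenspace in $H^*(U,\QQ)$,
where $U=\{w\ne0\}$. Since $U$ is affine, $V$ vanishes in degrees above four. By
Poincar\'e duality $V\subset H^4(X,\QQ)$, so $X$ has no cohomology in odd degrees.

Let $A^+$ and $V^+$ be the $\epsilon$-invariant parts. As $\epsilon$ exchanges
$H_1$ and $H_2$, we have $\dim A^+=6$. Thus $X$ is $\ZZ/2$-Hodge-general exactly
when $V^+$ contains no nonzero Hodge class, and in that case
\begin{equation}
\label{eq:six}
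  \dim\Hdg(X)^{\epsilon}=6 .
\end{equation}

\section{Very general symmetric Verra fourfolds}
\label{sec:very-general}

Let $S_n$ be the space of symmetric forms of bidegree $(n,n)$. The linear system
$S_2$ has no base points, so its general member defines a smooth $X$. The next
proof follows Griffiths' method of differentiating rational
integrals~\cite{Gri}.

\begin{proposition}
\label{prop:general}
For very general $f\in S_2$, the fourfold $X$ is $\ZZ/2$-Hodge-general.
\end{proposition}

\begin{proof}
First, the ring $\bigoplus_n S_n$ is generated by $S_1$. Indeed, put
$u_{ij}=x_iy_j+x_jy_i$ and $v_{ij}=x_iy_j-x_jy_i$. A symmetric form is a
polynomial in these that is even in the $v_{ij}$, and
$v_{ij}v_{kl}=u_{il}u_{jk}-u_{ik}u_{jl}$. Consequently $S_{2k}$ is spanned by
products of $k$ elements of $S_2$.

Let $\Omega_x=x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2+x_2\,dx_0\wedge dx_1$, and
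consider
\[
  \omega_f=\frac{\Omega_x\wedge\Omega_y}{w^3}
          =f^{-3/2}\,\Omega_x\wedge\Omega_y .
\]
This is a nowhere vanishing $4$-form on $U$. It is $\epsilon$-invariant and odd
in $w$, so it defines a class in $V^+_\CC$. Its pole along the smooth divisor
$\{w=0\}$ has order two. By the comparison of the pole order and Hodge
filtrations~\cite[3.1.11]{Del}, its class lies in $F^3V_\CC=H^{3,1}(X)$.

Since $U$ is affine, every class in $V^+_\CC$ is represented by an algebraic
$4$-form on $U$~\cite{Gro}. After averaging over the two involutions, this form
is $gf^{-k}\omega_f$ for some $k\ge0$ and $g\in S_{2k}$. On the other hand,
differentiating $\omega_f$ with respect to $f$ in the directions
$g_1,\dots,g_k\in S_2$ gives a nonzero multiple of $g_1\cdots g_kf^{-k}\omega_f$.
Hence $\omega_f$ and its derivatives span $V^+_\CC$.

Now trivialize $V^+$ over a small ball of smooth members of $S_2$, and fix
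$0\ne\gamma\in V^+$. The intersection form on $V^+$ is nondegenerate, so the
holomorphic function $f\mapsto(\gamma,\omega_f)$ has nonzero Taylor series. It
vanishes wherever $\gamma$ is a Hodge class. There are countably many $\gamma$,
so Hodge-generality fails only on a countable union of proper analytic subsets.
These Hodge loci are algebraic by~\cite{CDK}.
\end{proof}

\section{The equivariant fourfold obstruction}
\label{sec:obstruction}

\subsection{Ordinary blowups}

We use Iritani's theorem in the following form, which involves no finite group
action.

\begin{theorem}[Iritani]
\label{thm:Iritani}
Let $\widetilde W$ be the blowup of $W$ along a smooth connected subvariety
$\iota\colon Z\hookrightarrow W$ of codimension $r\ge2$ with normal bundle $N$.
Put $W_0=W$ and $W_1=\dots=W_{r-1}=Z$. Give the $W_j$ independent Hodge
parameters $\tau_j$, with coordinates $t_j=(t_j^i)_i$, and set
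\[
  R=\CC[\qq^{\pm1/(2r-2)}]\llbracket Q,t_0,\dots,t_{r-1}\rrbracket ,
\]
where $Q$ is the Novikov variable of $W$. There are an embedding
$R_{\widetilde W}\hookrightarrow R$ and homomorphisms
$\phi_j\colon R_{W_j}\to R$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operators $\kappa_{\widetilde W}$ and
$\bigoplus_j\phi_j(\kappa_{W_j})$ are conjugate over $R$, by an isomorphism that
identifies the subspaces $\Hdg$ on the two sides, and likewise the subspaces
$H^{(3)}$.
\item The map $\phi_j$ substitutes $\sigma_j+\tau_j$ for the Hodge parameter,
where $\sigma_j\in\Hdg(W_j)[\qq^{\pm1/(r-1)}]$ is a class whose $H^2$-component
does not involve $\qq$. It fixes $Q$ if $j=0$, and sends the Novikov monomial
$Q_Z^d$ to $Q^{\iota_*d}\qq^{-c_1(N)\cdot d/(r-1)}$ if $j\ge1$.
\end{enumerate}
\end{theorem}

To match this with the sources, take the isomorphism $\Psi$ of quantum
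$D$-modules in~\cite[Theorems~1.1 and~5.18]{Iri23}. It intertwines the connection
operators $z^2\partial_z-\kappa+z\mu$, where $\mu$ is the grading operator, so at
$z=0$ it intertwines the operators $\kappa$.
By~\cite[Proposition~8 and Corollary~11]{Iri26}, the accompanying change of
variables restricts to an isomorphism on Hodge parameters. There $\Psi$ commutes
with the Hodge group, and so respects $\Hdg$ and $H^{(3)}$. The $\sigma_j$ are the
constant terms of the change of variables~\cite[Section~2]{Iri26}, and we use the
remaining parts $\tau_j$ as coordinates.

\begin{lemma}[Blowup invariance]
\label{lem:blowup}
In this setting, suppose that $Z$ is thick. Then $\widetilde W$ is thick if and
only if $W$ is thick.
\end{lemma}

\begin{proof}
Put $a_j=\phi_j(a_{W_j})$ and $b_j=\phi_j(b_{W_j})$. Over the domain $R$ we have
\[
  a_{\widetilde W}=a_0a_1\cdots a_{r-1},\qquad
  b_{\widetilde W}=b_0b_1\cdots b_{r-1}.
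\]
The map $\phi_0$ is injective by~\ref{it:poly}, since a translate of a nonzero
polynomial is nonzero. By Lemma~\ref{lem:specialization}, thickness of $W$ and of
$\widetilde W$ can both be tested over $R$, and $(a_j,b_j)$ is thick for $j\ge1$.
A product of thick pairs is thick, so $\widetilde W$ is thick if $W$ is.

For the converse, it suffices to show that $b_0$ and $a_j$ have no common root
for $j\ge1$. By~\ref{it:unit} we can write $a_j(\lambda)=c(\lambda-t_j^0)$, where
neither of the monic polynomials $c$ and $b_0$ involves $t_j^0$. A common root
would make the variable $t_j^0$ algebraic over the ring of series in the other
variables, which is absurd.
\end{proof}

\subsection{Twisting by a curve}

Let $G$ be a finite group. Since $G$ is a quotient of a surface group, it acts
freely on a smooth connected projective curve $C$ with $C/G$ of genus at least
two. For $G=\ZZ/2$, take an unramified double cover of a curve of genus two.
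Every irreducible representation of $G$ occurs in $H^{1,0}(C)$, because
Riemann--Roch gives $h^0(K_{C/G}\otimes E)>0$ for each nonzero flat bundle $E$.

For a smooth projective $G$-variety $Y$, possibly disconnected, the quotient
$Y_C=(Y\times C)/G$ by the diagonal action is smooth and projective. It is
connected if $G$ permutes the components of $Y$ transitively. The map
$p\colon Y\times C\to Y_C$ is an \'etale Galois cover, so
\begin{equation}
\label{eq:twist}
  H^*(Y_C)=\bigl(H^*(Y)\otimes H^*(C)\bigr)^G,
  \qquad
  (\Bl_ZY)_C=\Bl_{Z_C}Y_C
\end{equation}
for every smooth $G$-stable $Z\subset Y$.

\begin{proposition}[Twisted centres are thick]
\label{prop:centres}
Let $Z$ be a smooth projective $G$-variety of dimension at most two, whose
components are permuted transitively. Then $Z_C$ is thick.
\end{proposition}

\begin{proof}
We have $H^{(3)}(Z_C)=0$ unless the components of $Z$ are surfaces with $p_g>0$,
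so assume that they are. Their minimal models are unique. Hence $G$ acts on the
disjoint union $S$ of these models, and $Z\to S$ is a sequence of blowups of
$G$-orbits of points. The twist of an orbit is a connected curve, which is thick.
By~\eqref{eq:twist} and Lemma~\ref{lem:blowup}, it suffices to treat $S_C$.

The canonical class of $S_C$ is nef, since that of $S\times C$ is. The dimension
axiom then shows that $\alpha\star_\tau\beta$ has no component of cohomological
degree less than $\deg\alpha+\deg\beta$. All components of $\Eu_\tau-t^0$ have
positive degree, so $\kappa_{S_C}-t^0$ is nilpotent. Thus $a_{S_C}$ and $b_{S_C}$
are powers of $\lambda-t^0$. Finally, let $L$ be a $G$-invariant ample class on
$S$. The classes $L^i\otimes1$ and $L^i\otimes[\mathrm{pt}]$, for $i=0,1,2$, are
six independent Hodge classes on $S_C$. Therefore $\deg a_{S_C}\ge6$.
\end{proof}

\begin{theorem}[Equivariant fourfold obstruction]
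\label{thm:obstruction}
Let $Y$ be a smooth Fano fourfold with a $G$-action, with no cohomology in odd
degrees and with $h^{3,1}(Y)\ne0$. Suppose that $Y$ is $G$-birational to a smooth
projective $G$-fourfold $P$ with $h^{3,1}(P)=0$. Then the characteristic
polynomial $\chi$ of $c_1(Y)\star(-)$ on $\Hdg(Y)^G$ has a root of multiplicity at
least three.
\end{theorem}

\begin{proof}
As $P$ is birational to a Fano variety, $h^{i,0}(P)=0$ for $i>0$. Together with
$h^{3,1}(P)=0$ and Serre duality, this gives $H^{i,j}(P)=0$ for $i-j\ge2$. Hence
$H^{(3)}(P_C)=0$, and $P_C$ is thick.

By equivariant weak factorization~\cite[Theorem~0.3.1]{AKMW}, $Y$ and $P$ are
joined by a chain of blowups and blowdowns of smooth projective $G$-fourfolds
along smooth $G$-stable centres of dimension at most two. Blowing up one orbit of
components at a time, we may assume that $G$ is transitive on the components of
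each centre. Now twist the chain by $C$. Proposition~\ref{prop:centres} and
Lemma~\ref{lem:blowup} show that $Y_C$ is thick.

We next identify the small quantum product of $Y_C$. A genus-zero stable map to
$Y\times C$ is constant on the second factor. The moduli spaces and virtual
classes are therefore those of $Y$ multiplied by $C$, and the small quantum ring
of $Y\times C$ is that of $Y$ tensored with $H^*(C)$. A nodal curve of genus zero
is simply connected, so each genus-zero stable map to $Y_C$ has exactly $|G|$
lifts to $Y\times C$. Thus $p$ induces an \'etale cover of degree $|G|$ on the
moduli spaces, taken over all curve classes. This cover respects obstruction
theories because $p$ is \'etale.

In particular, $\kappa_{Y_C}$ is polynomial in $Q$ at $t=0$, so setting $t=0$ and
$Q=1$ defines a homomorphism $R_{Y_C}\to\CC$. Pullback by $p$ multiplies both the
Poincar\'e pairing and the three-point invariants, summed over curve classes, by
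$|G|$. It therefore identifies the specialized quantum ring of $Y_C$ with the
$G$-invariant subring of $(H^*(Y),\star)\otimes H^*(C)$.

Since $Y$ has no cohomology in odd degrees, \eqref{eq:twist} gives
\[
  \Hdg(Y_C)=\Hdg(Y)^G\otimes\bigl(H^0(C)\oplus H^2(C)\bigr).
\]
On this space $\kappa_{Y_C}$ specializes to the block triangular operator
$(c_1(Y)\star)\otimes1+1\otimes c_1(C)$. Hence $a_{Y_C}$ specializes to $\chi^2$.
Moreover $b_{Y_C}$ has positive degree, because
$(H^{3,1}(Y)\otimes H^{1,0}(C))^G\ne0$ by the choice of $C$. By
Lemma~\ref{lem:specialization}, $\chi^2$ has a root of multiplicity at least six.
\end{proof}

\section{Verra small quantum cohomology}
\label{sec:quantum}

We return to a symmetric Verra fourfold $X$, with $G=\langle\epsilon\rangle$.

\begin{lemma}[The cubic relation]
\label{lem:cubic}
For $i=1,2$ we have $H_i\star H_i\star H_i=4(H_1+H_2)$.
\end{lemma}

\begin{proof}
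By symmetry, take $i=1$. For degree reasons, only curves of bidegree $(1,0)$ or
$(0,1)$ can contribute quantum corrections to $H_1\star H_1$ and
$H_1\star H_1^2$. Those of bidegree $(0,1)$ contribute zero by the divisor axiom.

A stable map of bidegree $(1,0)$ is a line $\ell\times\{y\}$ together with a
square root of the restriction of $f$ to it. Let $E$ be the rank-two bundle on
$\check\PP^2\times\PP^2$ with fibres $H^0(\ell\times\{y\},\OO(1,1))$. Then
$c_1(E)=\xi+2h$, where $\xi$ and $h$ are the two hyperplane classes. The moduli
space $M$ of these maps is the fibre product of the section $f$ of $\Sym^2E$ with
the squaring map $E\to\Sym^2E$.

The squaring map is finite of degree two onto the discriminant hypersurface,
whose class is $2c_1(E)$. The section $f$ does not lie in this hypersurface,
because the conic $f(-,y)=0$ is smooth for general $y$. So $M$ has the expected
dimension three, its virtual class is $[M]$, and $[M]$ pushes forward to
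$4c_1(E)=4\xi+8h$.

Integration along the universal line sends $H_1H_2^k$ to $h^k$ and $H_1^2H_2^k$
to $\xi h^k$. The invariants of bidegree $(1,0)$ are therefore
\begin{align*}
  \langle H_1,H_1,H_1^2H_2^2\rangle
  =\langle H_1,H_1^2,H_1H_2^2\rangle
  &=\int(4\xi+8h)\,\xi h^2=4,\\
  \langle H_1,H_1^2,H_1^2H_2\rangle
  &=\int(4\xi+8h)\,\xi^2h=8 .
\end{align*}
Since $\int_XH_1^2H_2^2=2$, we obtain $H_1\star H_1=H_1^2+2$ and
$H_1\star H_1^2=2H_1+4H_2$. The relation follows.
\end{proof}

\begin{proposition}[Five eigenvalues]
\label{prop:five}
The characteristic polynomial $\chi$ of $c_1(X)\star(-)$ on $\Hdg(X)^G$ vanishes
at $0$, $\pm8\sqrt2$ and $\pm4\sqrt{-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cubic}, sending $u,v$ to $H_1,H_2$ defines a homomorphism
\[
  B=\CC[u,v]/\bigl(u^3-4(u+v),\;v^3-4(u+v)\bigr)
  \longrightarrow\bigl(H^*(X,\CC),\star\bigr).
\]
The nine monomials $u^iv^j$ with $0\le i,j\le2$ span $B$. Their images equal
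$H_1^iH_2^j$ up to terms of lower degree, so the homomorphism is injective.
Applying the Cayley--Hamilton theorem to $1\in\Hdg(X)^G$ now gives
$\chi(2u+2v)=0$ in $B$.

The equations of $B$ hold at $(0,0)$. They also hold at $(u,\zeta u)$ whenever
$\zeta^3=1$ and $u^2=4(1+\zeta)$. At such a point $(2u+2v)^2=16(1+\zeta)^3$, which
is $128$ for $\zeta=1$ and $-16$ otherwise. Both signs of $u$ occur, so we obtain
the five stated roots.
\end{proof}

\begin{theorem}[Equivariant irrationality]
\label{thm:main}
Every $\ZZ/2$-Hodge-general symmetric Verra fourfold $(X,\epsilon)$ is
$\ZZ/2$-irrational. In particular, this holds for a very general symmetric Verra
fourfold.
\end{theorem}

\begin{proof}
The polynomial $\chi$ has degree six by~\eqref{eq:six}, and it has five distinct
roots by Proposition~\ref{prop:five}. It thus has no root of multiplicity three
or more. By Section~\ref{sec:verra}, $X$ is Fano, has no cohomology in odd
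degrees, and has $h^{3,1}=1$. Theorem~\ref{thm:obstruction} shows that $X$ is not
$G$-birational to any smooth projective $G$-fourfold with $h^{3,1}=0$. This
includes $\PP^4$ with any regular involution. The last assertion follows from
Proposition~\ref{prop:general}.
\end{proof}

\end{document}
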